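\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\h#1{\widehat{#1}}
\def\t#1{\widetilde{#1}}
\def\th#1{\widehat{\widetilde{#1}}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\slt{\mathfrak{sl}_2}
\allowdisplaybreaks

\begin{document}

\title{On B\"acklund transformations of the ABS lattice equations\\ beyond the affine-linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-point B\"acklund transformations (BTs) from an Adler-Bobenko-Suris (ABS) equation to another quadrilateral equation, assuming only that the BT is analytic. Every such BT either introduces a potential or becomes affine linear after a point transformation. We list all consistent triplets generated from an ABS equation by $h(u,\t u,p)=U\t U$ with arbitrary $h$, and show that Q2, Q3($\delta\neq0$) and Q4 have none. The only two-point BT of Q4 is its natural auto-BT. In particular, no such BT connects Q4 with the multi-quadratic equation Q4*.
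\end{abstract}

\section{Introduction}\label{sec-1}

A quadrilateral equation
\begin{equation}\label{Q}
Q(u,\t u,\h u,\th u;p,q)=0
\end{equation}
relates the values $u=u_{n,m}$, $\t u=u_{n+1,m}$, $\h u=u_{n,m+1}$, $\th u=u_{n+1,m+1}$, which we also write as $u_1,u_2,u_3,u_4$. Adler, Bobenko and Suris \cite{ABS03} found all affine-linear equations with square symmetry that are consistent around the cube (CAC) and have the tetrahedron property. Their polynomials are
\begin{align*}
\text{H1: }& (u-\th u)(\t u-\h u)-p+q,\\
\text{H2: }& (u-\th u)(\t u-\h u)-(p-q)(u+\t u+\h u+\th u+p+q),\\
\text{H3($\delta$): }& p(u\t u+\h u\th u)-q(u\h u+\t u\th u)+\delta(p^2-q^2),\\
\text{A1($\delta$): }& p(u+\h u)(\t u+\th u)-q(u+\t u)(\h u+\th u)-\delta^2pq(p-q),\\
\text{A2: }& p(1-q^2)(u\t u+\h u\th u)-q(1-p^2)(u\h u+\t u\th u)-(p^2-q^2)(1+u\t u\h u\th u),\\
\text{Q1($\delta$): }& p(u-\h u)(\t u-\th u)-q(u-\t u)(\h u-\th u)+\delta^2pq(p-q),\\
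\text{Q2: }& p(u-\h u)(\t u-\th u)-q(u-\t u)(\h u-\th u)+pq(p-q)(u+\t u+\h u+\th u-p^2+pq-q^2),\\
\text{Q3($\delta$): }& p(1-q^2)(u\h u+\t u\th u)-q(1-p^2)(u\t u+\h u\th u)
 -(p^2-q^2)\bigl(\t u\h u+u\th u+\tfrac{\delta^2(1-p^2)(1-q^2)}{4pq}\bigr),\\
\text{Q4: }& \mathrm{sn}(p)(u\t u+\h u\th u)-\mathrm{sn}(q)(u\h u+\t u\th u)-\mathrm{sn}(p-q)(\t u\h u+u\th u)\\
&+\mathrm{sn}(p)\mathrm{sn}(q)\mathrm{sn}(p-q)(1+k^2u\t u\h u\th u).
\end{align*}
Throughout, $p,q$ are generic and $k^2\neq0,1$.

Each of these equations implies an identity $h(u,\t u,p)h(\h u,\th u,p)=h(u,\h u,q)h(\t u,\th u,q)$ for a certain polynomial $h$. This led Zhang and Zhang \cite{ZZ} to ask when
\begin{equation}\label{hU}
h_1(u,\t u)=U\t U,\qquad h_2(u,\h u)=U\h U,
\end{equation}
with $h_1=h(\cdot,\cdot,p)$ and $h_2=h(\cdot,\cdot,q)$, is a B\"acklund transformation (BT) between two quadrilateral equations. The two equations and the BT are then called a consistent triplet. Their main theorem gives the six triplets in which $h$ is affine linear and both equations are CAC. They also gave six examples with other $h$, and obtained no $U$-equation for Q2, Q3 and Q4.

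The other classifications of BTs that we know also prescribe the form of the equations. Those of Adler, Bobenko and Suris \cite{ABS09} and of Boll \cite{Boll}, and Hietarinta's search \cite{Hie}, take all six faces of a cube to be affine linear. The BTs of \cite{A08,ZZK} belong to the same class. Outside it there are constructions. Point symmetries reduce ABS equations to Yang-Baxter maps \cite{PTV}, and Kassotakis and Nieszporski \cite{KN12,KN18} obtained families of BTs from the potentials of these maps. Further examples come from addition formulae \cite{ZZ19}. Atkinson and Nieszporski \cite{AN} introduced multi-quadratic counterparts of the ABS equations and connected all of them except Q4* to the ABS list. Atkinson \cite{A13} then related Q4* to the Yang-Baxter map $F_{\rm I}$. Finding a direct transformation between Q4* and Q4, or proving that there is none, is listed as open by Kolesnikov \cite{Kol}.

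Here we prescribe neither the form of the BT nor that of the $U$-equation, and we do not require the latter to be CAC. Theorem \ref{T1} describes the structure of an arbitrary analytic BT of the form $B(u,\t u,U,\t U)=0$, $B'(u,\h u,U,\h U)=0$. Theorem \ref{T2} solves the problem of \cite{ZZ} for every ABS equation and arbitrary $h_1,h_2$. Theorem \ref{T3} shows that all such BTs of Q2, Q3($\delta\neq0$) and Q4 are affine linear. Theorems \ref{T4} and \ref{T5} determine the BTs of Q4 and answer the question on Q4* in the negative for transformations of this form.

Sec.\ref{sec-2} collects facts on biquadratics. The classification is stated in Sec.\ref{sec-3} and applied to Q4 in Sec.\ref{sec-4}. Sec.\ref{sec-5} discusses its scope, and the longer proofs are in the appendices.

\section{Biquadratics of the ABS list}\label{sec-2}

\subsection{General facts}

For an affine-linear polynomial $Q$ and $\{i,j,k,l\}=\{1,2,3,4\}$, put
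\[ h^{ij}(u_i,u_j)=Q_{u_k}Q_{u_l}-QQ_{u_ku_l}. \]
The pairs $12,13,24,34$ are the edges of the quadrilateral, and $14,23$ are its diagonals. We regard quadratics and biquadratics as forms of degree $2$ on $\mathbb P^1$ and of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$, so roots and factors at infinity are counted. As in \cite{ABS09}, a biquadratic is \emph{nondegenerate} if it has no factor involving only one variable. A reducible nondegenerate biquadratic is a product of two factors of bidegree $(1,1)$, so its discriminants are squares.

By \cite[Lemma 1]{ABS09}, the discriminant of $h^{ij}$ with respect to $u_j$ is a quartic in $u_i$ which does not depend on $j$, and the four quartics have the same invariants $g_2,g_3$. So if one of them has four simple roots, all do. We then call $Q$ \emph{elliptic}. All six biquadratics of an elliptic $Q$ are irreducible, because any factorization would give one of the quartics a multiple root.

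\subsection{The ABS list}\label{sec-2-2}

Up to constant factors, the diagonal biquadratics of H1, H2, A1 and Q1 have the form $(y-z)^2-d$ with a constant $d$. Those of H3, A2 and Q3(0) are $(py-qz)(qy-pz)$. The six biquadratics of Q2 and Q3 are proportional to
\begin{align*}
\text{Q2: }& (y-z)^2-2r^2(y+z)+r^4, && r\in\{p,q,p-q\},\\
\text{Q3: }& r(y^2+z^2)-(1+r^2)yz+\delta^2(1-r^2)^2/(4r), && r\in\{p,q,p/q\}.
\end{align*}
These are nondegenerate, with discriminants $16r^2y$ and $(1-r^2)^2(y^2-\delta^2)$. Finally, Q4 is elliptic \cite{ABS09}. Thus the diagonal biquadratics of every ABS equation are nondegenerate, and all biquadratics of Q2, Q3($\delta\ne0$) and Q4 are irreducible.

\section{B\"acklund transformations}\label{sec-3}

All functions are complex analytic, and all arguments are local, near a generic point. In this section $Q$ is any irreducible affine-linear polynomial whose \emph{diagonal biquadratics $h^{14},h^{23}$ are nondegenerate}.

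\subsection{Consistent triplets}\label{sec-3-1}

Consider four relations
\begin{equation}\label{B}
B^{ij}(u_i,u_j,U_i,U_j)=0,\qquad ij\in\{12,13,24,34\},
\end{equation}
each having four nonzero partial derivatives. Opposite edges may carry different relations. We say that \eqref{B} is a \emph{BT} of $Q=0$, or that it generates a \emph{consistent triplet}, if the following hold.
\begin{itemize}
\item[(i)] For $(u_1,\dots,u_4)$ on $Q=0$ and arbitrary $U_1$, the values of $U_4$ obtained through $U_2$ and through $U_3$ agree. These solutions form a manifold $M$ with coordinates $u_1,u_2,u_3,U_1$.
\item[(ii)] The functions $U_1,\dots,U_4$ on $M$ are functionally dependent.
\end{itemize}
Any three of the $U_i$ are independent, so (ii) defines a unique $U$-equation $F(U_1,U_2,U_3,U_4)=0$, and it involves all four variables. We do not ask that \eqref{B} imply $Q=0$. The consistent triplets of \cite{ZZ} are therefore included.

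A BT is of \emph{potential type} if some nonzero vector field
\begin{equation}\label{sigma}
\sum_{i=1}^4\sigma_i(u_i,U_i)\,\partial_{u_i}
\end{equation}
is tangent to $M$. In the variables $w_i=\int du_i/\sigma_i$ such a BT reads $w_j-w_i=g^{ij}(U_i,U_j)$. In other words, $u$ is a function of $U$ and of the potential $w$ of a conservation law of the $U$-equation.

\begin{theorem}\label{T1}
Suppose that a BT of $Q=0$ is not of potential type. Then, after point transformations $U_i\to\phi_i(U_i)$, the four relations \eqref{B} and the $U$-equation are affine linear. Together with $Q=0$ they form a consistent cube with the tetrahedron property.
\end{theorem}

The proof is in Appendix \ref{app-A}. The cubes in the conclusion are those classified in \cite{ABS09,Boll}.

\subsection{System \eqref{hU} with arbitrary $h$}\label{sec-3-2}

\begin{proposition}\label{P1}
Suppose that a BT of $Q=0$ has the separated form $\varphi^{ij}(u_i,u_j)=\psi^{ij}(U_i,U_j)$. Then it is of potential type, with $\sigma_i=P_i(u_i)$ for some quadratics $P_i$. Thus $\sum P_i(u_i)\partial_{u_i}$ is a point symmetry of $Q=0$, and the $\varphi^{ij}$ are invariants of it.
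\end{proposition}

In \eqref{hU} we now allow $h_1$ and $h_2$ to be unrelated and multivalued. We only ask that the germs used on opposite edges be analytic continuations of each other.

\begin{theorem}\label{T2}
Let $Q$ belong to the ABS list. System \eqref{hU} generates a consistent triplet if and only if
\[ h_1=h(t(u,\t u),p),\qquad h_2=h(t(u,\h u),q) \]
with $t$ and a nonconstant $h$ from Table 1, where $\alpha,\beta,\gamma$ are arbitrary constants. This is understood up to constant rescalings of the $U_i$ and M\"obius transformations of $u$ that preserve the equation.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.75}
\begin{tabular}{rllll}
\hline
No.& $u$-equation & $t(u,\t u)$ & $h(t,p)$ & Invariants\\
\hline
1& H1 & $u+\t u$ & $\exp[\alpha t+\beta(t^2-p)+\gamma(t^3-3pt)]$ & $\Sigma,\ \Pi+p$\\
2& H1 & $u\t u$ & $t^\alpha\exp[\beta(2t-p)+\gamma(2t^2-4pt+p^2)]$ & $\Pi,\ \Sigma-p$\\
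3& H2 & $u+\t u$ & $(t+p)^\alpha\exp[\beta t+\gamma(t^2-2pt-p^2)]$ & $\Sigma,\ \Pi+p\Sigma+p^2$\\
4& H3($\delta\ne0$) & $u\t u$ & $t^\alpha(t+\delta p)^\beta\exp[\gamma p(2t+\delta p)]$ & $\Pi,\ p\Sigma+\delta p^2$\\
5& H3(0) & $u\t u$ & $t^\alpha\exp[\beta pt+\gamma p/t]$ & $\Pi,\ p\Sigma$\\
6& A1($\delta\ne0$) & $u+\t u$ & $\bigl(\frac{t+\delta p}{\sqrt p}\bigr)^\alpha\bigl(\frac{t-\delta p}{\sqrt p}\bigr)^\beta\exp[\gamma t]$ & $\Sigma,\ \Pi/p+\delta^2p$\\
7& A1(0) & $u+\t u$ & $\bigl(\frac t{\sqrt p}\bigr)^\alpha\exp[\beta p/t+\gamma t]$ & $\Sigma,\ \Pi/p$\\
8& A1(0) & $\frac{(1+u)(1+\t u)}{(1-u)(1-\t u)}$ & $t^\alpha\bigl(\frac{t-1}{\sqrt p}\bigr)^\beta\exp\bigl[\gamma p\frac{t+1}{t-1}\bigr]$ & $\Pi,\ \frac{\Pi-\Sigma+1}{p}$\\
9& A2 & $u\t u$ & $t^\alpha\bigl(\frac{1-pt}{\sqrt{1-p^2}}\bigr)^\beta\bigl(\frac{t-p}{\sqrt{1-p^2}}\bigr)^\gamma$ & $\Pi,\ \frac{1-p\Sigma+p^2\Pi}{1-p^2}$\\
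\hline
10& H1 & $\t u-u$ & $\exp[\alpha(t^2+p)]$ & No.1, $p\to-p$\\
11& H3(0) & $\t u/u$ & $\exp[\alpha(t+t^{-1})/p]$ & No.5, $p\to1/p$\\
12& Q1($\delta$) & $\t u-u$ & $\bigl(\frac{t^2-\delta^2p^2}{p}\bigr)^\alpha$ & No.6 or No.7\\
13& Q1(0) & $\t u/u$ & $\bigl(\frac{(t-1)^2}{pt}\bigr)^\alpha$ & No.8\\
14& A1(0) & $\t u/u$ & $\bigl(\frac{(t+1)^2}{pt}\bigr)^\alpha$ & No.8, $t\to-t$\\
15& Q3(0) & $\t u/u$ & $\bigl(\frac{(1-pt)(t-p)}{(1-p^2)t}\bigr)^\alpha$ & No.9\\
\hline
\end{tabular}

\smallskip
{\bf Table 1.} All consistent triplets \eqref{hU} of the ABS equations. The last column is used in the proof.
\end{center}

Proposition \ref{P1} and Theorem \ref{T2} are proved in Appendix \ref{app-B}. The six triplets in the main theorem of \cite{ZZ} are members of Nos.\,12, 3, 6, 4, 8 and 9, and the six further examples there lie in Nos.\,4, 6, 9 and 12. Up to changes of variables, the functions $\ln h$ in Nos.\,1--9 are the alternating invariants of the Yang-Baxter maps $F_{\rm I}$--$F_{\rm V}$ listed by Kassotakis and Nieszporski \cite[Table 1]{KN18}. The new assertion is that no other function of two variables can occur in \eqref{hU}.

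Without the separated form, the $\sigma_i$ in \eqref{sigma} may depend on $U_i$. For example, the BT $u+\t u+p=V\t V$, $u+\h u+q=V\h V$ of H2 is invariant under $V\to V+\epsilon$, $u\to u+\epsilon V+\epsilon^2/2$. In terms of the invariant $U=u-V^2/2$ its first equation becomes $(u+\t u+p)^2=4(u-U)(\t u-\t U)$, and the second is analogous. This BT is of potential type with $\sigma_i=\sqrt{2(u_i-U_i)}$.

\subsection{Other cases: Q2, Q3($\delta$) and Q4}\label{sec-3-3}

For the three equations missing from Table 1, even this more general possibility is excluded.

\begin{theorem}\label{T3}
If all biquadratics of $Q$ are irreducible, then $Q=0$ has no BT of potential type. In particular, every BT of {\rm Q2}, {\rm Q3($\delta\ne0$)} or {\rm Q4} is affine linear after point transformations of the $U_i$, and has the tetrahedron property.
\end{theorem}

The proof is in Appendix \ref{app-C}. By Proposition \ref{P1}, the quadrilateral $U$-equations sought in \cite{ZZ} for these three equations do not exist. Multiplying $h$ by a gauge factor $f(u)f(\t u)$ does not help, nor does replacing $U\t U$ by another function of $U$ and $\t U$.

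\section{Applications}\label{sec-4}

\subsection{BTs of Q4}

\begin{theorem}\label{T4}
After point transformations of the $U_i$, the six equations of any consistent triplet of {\rm Q4} form the standard consistent cube of {\rm Q4}, up to M\"obius transformations. That is, the only BT of {\rm Q4} is its natural auto-BT.
\end{theorem}

\begin{proof}
By Theorem \ref{T3}, the BT is not of potential type and we may take the $B^{ij}$ and $F$ to be affine linear. By Lemma \ref{L5} in Appendix \ref{app-A}, each $B^{ij}$ shares a biquadratic with $Q$ up to a constant factor, so it is elliptic.

The same six equations can be read as a BT from $B^{13}=0$ to $B^{24}=0$, with side relations $Q$, $B^{12}$, $F$ and $B^{34}$. As $B^{13}$ is elliptic, this BT is not of potential type either. Lemma \ref{L5} now shows that $F$ is elliptic.

By \cite[Theorem 4]{ABS09}, a consistent cube of affine-linear equations with nondegenerate edge biquadratics is M\"obius equivalent to the standard cube of Q1, Q2, Q3 or Q4. Only the last has elliptic faces.
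\end{proof}

\subsection{Q4 and the multi-quadratic equations}

Let $\mathcal Q(v_1,v_2,v_3,v_4)=0$ be Q4* or any other equation of the list in \cite{AN}. We need only the defining property \cite[Proposition 1]{AN}. The polynomial $\mathcal Q$ is quadratic in each variable and invariant under the permutations $(12)(34)$ and $(13)(24)$. Its discriminant with respect to $v_4$ is proportional to $(v_2-v_3)^2H_1(v_1,v_2)H_2(v_1,v_3)$, where $H_1,H_2$ are symmetric biquadratics.

\begin{theorem}\label{T5}
No BT \eqref{B} connects {\rm Q4} with {\rm Q4*}, or with any other multi-quadratic equation of the list in {\rm\cite{AN}}.
\end{theorem}

\begin{proof}
Otherwise, by Theorem \ref{T4}, some substitution $v_i=v_i(U_i)$ turns a branch of $\mathcal Q=0$ into an elliptic affine-linear equation $F=0$. Let $f^{ij}$ be the biquadratics of $F$. On $\mathcal Q=0$ the square $\mathcal Q_{v_i}^2$ equals the discriminant with respect to $v_i$. Hence
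\[ \frac{\mathcal Q_{v_1}\mathcal Q_{v_4}}{\mathcal Q_{v_2}\mathcal Q_{v_3}}=\pm\frac{(v_2-v_3)^2}{(v_1-v_4)^2},
\qquad\text{while}\qquad \frac{F_{U_1}F_{U_4}}{F_{U_2}F_{U_3}}=\frac{f^{23}}{f^{14}}. \]
The $F_{U_i}$ are proportional to the $\mathcal Q_{v_i}v_i'$, so on $F=0$
\[ \rho(U_2,U_3):=\frac{f^{23}v_2'v_3'}{(v_2-v_3)^2}=\pm\frac{f^{14}v_1'v_4'}{(v_1-v_4)^2}. \]
The field $f^{12}\partial_{U_2}-f^{13}\partial_{U_3}$ is tangent to $F=0$ and annihilates the right side. So $f^{12}\rho_{U_2}=f^{13}\rho_{U_3}$ for all $U_1$. As $f^{12}/f^{13}$ depends on $U_1$, the function $\rho$ is constant. Writing $f=f^{23}$, we get
\[ (\ln f)_{U_2U_3}=\frac{2v_2'v_3'}{(v_2-v_3)^2}=\frac{2\rho}{f},
\qquad\text{that is,}\qquad f_{U_2}f_{U_3}=f\,(f_{U_2U_3}-2\rho). \]
This is impossible, since the irreducible polynomial $f$ divides neither $f_{U_2}$ nor $f_{U_3}$.
\end{proof}

\section{Conclusions}\label{sec-5}

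Unless a BT of an ABS equation introduces a potential, its affine linearity follows from consistency and need not be assumed. For system \eqref{hU} we obtained a complete list with no restriction on $h$ or on the $U$-equation. For Q2, Q3($\delta\ne0$) and Q4, the affine-linear classifications \cite{ABS09,Boll} already contain all BTs \eqref{B}.

Two questions are not settled here. For the ABS equations with reducible biquadratics, we have not listed the BTs of potential type other than \eqref{hU}. Also, Theorem \ref{T5} concerns relations \eqref{B} that involve all four of their arguments. It does not cover Miura maps, transformations on larger stencils, or those with additional fields.

\appendix

\section{Proof of Theorem \ref{T1}}\label{app-A}

We differentiate along vector fields that keep some vertex values fixed, as is usual in computing symmetries of lattice equations \cite{RH}. We then use the Lie algebra they generate, in the spirit of Wahlquist and Estabrook \cite{WE}.

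Write $[f,g]_y=fg_y-f_yg$. With this bracket the quadratics form the Lie algebra $\slt$. It is simple, its derivations are inner, and its automorphisms are induced by M\"obius maps. The elements of any proper subalgebra have a common root.

\subsection{Three vector fields}

Use the coordinates $x=u_1$, $y=u_2$, $z=u_3$, $U=U_1$ on $M$. Put $H=h^{12}(x,y)$, $K=h^{13}(x,z)$, $G=h^{23}(y,z)$ and
\[ R=-\frac{B^{12}_x}{B^{12}_y},\qquad a=-H\frac{B^{12}_x}{B^{12}_U},\qquad
S=-\frac{B^{13}_x}{B^{13}_z},\qquad c=-K\frac{B^{13}_x}{B^{13}_U}. \]
Here $R,a$ are nonzero functions of $(x,U,y)$, and $S,c$ are nonzero functions of $(x,U,z)$. Define
\[ \cA=H\partial_x+a\partial_U-G\partial_z,\qquad \cC=K\partial_x+c\partial_U-G\partial_y,\qquad
\xi=\partial_x+R\partial_y+S\partial_z. \]
Since $h^{ij}=Q_{u_k}Q_{u_l}$ on $Q=0$, the field $\cA$ annihilates $u_2,U_2,u_4,U_4$, and $\cC$ annihilates $u_3,U_3,u_4,U_4$. The field $\xi$ annihilates $U_1,U_2,U_3$, and by (ii) also $U_4$. The $U$-equation gives $\cA U_3\ne0$ and $\cC U_2\ne0$, so the three fields are independent.

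Any two of the fields have two independent common first integrals, so their commutator lies in their span. The coefficients of $[\cA,\cC]$ can be read from its $y$- and $z$-components. Thus
\begin{gather}
[\cA,\cC]=G_y\cA-G_z\cC,\label{AC}\\
[\cA,\xi]=(\lambda-R_y)\cA+\mu\xi,\qquad [\cC,\xi]=(\lambda'-S_z)\cC+\mu'\xi\label{Axi}
\end{gather}
for some functions $\lambda,\mu,\lambda',\mu'$. Every statement below has a mirror image, obtained by exchanging $(y,H,a,R,\cA,\lambda,\mu)$ with $(z,K,c,S,\cC,\lambda',\mu')$. It also holds with any other vertex in the role of vertex 1.

Give $H,a,R$ the bidegree $(2,0)$, give $K,c,S$ the bidegree $(0,2)$, and give $G$ the bidegree $(2,2)$. For $f$ of bidegree $(i,j)$ put
\[ Lf=\xi f-\tfrac12(iR_y+jS_z)f. \]
The operator $L$ obeys the Leibniz rule. The components of \eqref{Axi} are
\begin{subequations}\label{comp}
\begin{align}
La&=-\lambda a, & Lc&=-\lambda'c,\label{c1}\\
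LH&=-\lambda H-\mu, & LK&=-\lambda'K-\mu',\label{c2}\\
HR_x+aR_U&=\mu R, & KS_x+cS_U&=\mu'S,\label{c3}\\
HS_x+aS_U&=\mu S-LG-\lambda G, & KR_x+cR_U&=\mu'R-LG-\lambda'G.\label{c4}
\end{align}
\end{subequations}
By \eqref{c1} and \eqref{c2}, $\lambda,\mu$ do not depend on $z$, and $\lambda',\mu'$ do not depend on $y$.

In the Jacobi identity for $\cA,\cC,\xi$, the coefficient of $\xi$ gives
\begin{equation}\label{mu}
\cA\mu'-\cC\mu=G_y\mu-G_z\mu',
\end{equation}
and the coefficient of $\cA$ gives
\[ \cC(\lambda-R_y)=\mu'(\lambda-R_y)+(\lambda'-S_z)G_y+\xi G_y. \]
The $y$-derivative of the second equation in \eqref{c4} is $\cC R_y=\mu'R_y-(\lambda'-S_z)G_y-\xi G_y$. Adding the last two equations, and taking the mirror image, we obtain
\begin{equation}\label{lam}
\cC\lambda=\mu'\lambda,\qquad \cA\lambda'=\mu\lambda'.
\end{equation}

\subsection{A vanishing lemma}

\begin{lemma}\label{L1}
Let $\nu\ne0$ be a constant and let $b=b(x,U,y)$. If $\varphi(x,U,z)$ satisfies $\cA\varphi=(\nu G_z+b)\varphi$, then $\varphi=0$.
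\end{lemma}

\begin{proof}
Suppose $\varphi\ne0$. For each fixed $y$, regard $\cA$ as a vector field in $(x,U,z)$, and let $\mathfrak a$ be the Lie algebra generated by these fields. Its elements have the form
\[ X=f_X(x)\partial_x+g_X(x,U)\partial_U+e_X(z)\partial_z \]
with quadratics $f_X,e_X$. The quadratics $e_{\cA}=-G(y,\cdot)$ have no common root, so $X\mapsto e_X$ maps $\mathfrak a$ onto $\slt$. Call a function $V(x,U,z)$ \emph{equivariant} if $\cA V=-G(y,V)$ for all $y$. Then $XV=e_X(V)$ for all $X\in\mathfrak a$.

\smallskip
\emph{Step 1: there is a nonconstant equivariant $V$ that does not depend on $z$.} The set $\{e_X:f_X=0\}$ is an ideal of $\slt$, which leaves two cases.

(a) The ideal is zero. Then $f_X\mapsto e_X$ is a homomorphism from a subalgebra of $\slt$ onto $\slt$, hence an automorphism. The M\"obius map $V(x)$ that induces it is equivariant.

(b) The ideal is $\slt$. Put $\Gamma=\varphi_z/(\nu\varphi)$. Differentiating $\cA\ln\varphi=\nu G_z+b$ in $z$ gives $\cA\Gamma=G_z\Gamma+G_{zz}$. As $G_{zz}\ne0$, we have $\Gamma\neq0$. The function $V=z+2/\Gamma$ is equivariant, because
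\[ \cA V=-G-G_z(V-z)-\tfrac12G_{zz}(V-z)^2=-G(y,V). \]
Fix $(x,U)$. The elements with $f_X=0$ and $g_X(x,U)=0$ supply at least two independent quadratics $e$ such that $e(z)V_z=e(V)$. All quadratics with this property form a subalgebra, which therefore contains two elements whose ratio is a M\"obius function. If $V_z\ne0$, this ratio takes the same value at $V$ and at $z$, contrary to $V\ne z$. So $V_z=0$. Moreover $V_U\ne0$, since $g_XV_U=e_X(V)$ whenever $f_X=0$. In the coordinates $(x,V,z)$ we then have
\begin{equation}\label{X}
X=f_X(x)\partial_x+e_X(V)\partial_V+e_X(z)\partial_z.
\end{equation}

\emph{Step 2: such a $V$ is incompatible with \eqref{AC}.} The formula
\[ X\cdot\psi=X\psi-\bigl(e_X'(z)+e_X'(V)\bigr)\psi \]
defines a representation of $\mathfrak a$ on functions of $(x,U,z)$. The functions $e_1(z)e_2(V)-e_2(z)e_1(V)$, with quadratics $e_1,e_2$, span an invariant subspace $\Lambda$. Sending such a function to $[e_1,e_2]$ identifies $\Lambda$ with $\slt$, on which $X$ acts as $[e_X,\cdot\,]$.

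Take $\psi=\cC V$, which does not depend on $y$. Applying \eqref{AC} to $V$ gives
\[ \cA\cdot\psi=G(y,z)G_y(y,V)-G_y(y,z)G(y,V)\in\Lambda. \]
Hence $\omega(X)=X\cdot\psi$ lies in $\Lambda\cong\slt$ for all $X\in\mathfrak a$, and
\[ \omega([X,Y])=[e_X,\omega(Y)]-[e_Y,\omega(X)],\qquad \omega(\cA)=[G,G_y]_z. \]

We claim that $e_X=0$ implies $\omega(X)=0$. In case (a) this holds because then $f_X=0$, while $\psi=KV_x$ does not depend on $U$. In case (b), \eqref{X} shows that $X$ commutes with every $Y$ having $f_Y=0$, so $\omega(X)$ is central in $\slt$ and vanishes.

Thus $e_X\mapsto\omega(X)$ is a derivation of $\slt$, and $\omega(X)=[e_X,e_0]$ for a fixed quadratic $e_0$. For $X=\cA$ this says $[G,G_y+e_0]_z=0$, that is, $G_y+e_0(z)=\theta(y)G$ with a rational function $\theta$. Since $G$ is nondegenerate, $\theta$ has no finite pole and vanishes at infinity. So $\theta=0$ and $G_{yy}=0$, which contradicts nondegeneracy.
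\end{proof}

\begin{lemma}\label{L2}
The functions $R,a,\mu$ are quadratics in $y$, and $S,c,\mu'$ are quadratics in $z$. The functions $\lambda,\lambda'$ depend only on $(x,U)$.
\end{lemma}

\begin{proof}
Equation \eqref{c4}, the $U$-component of \eqref{AC}, and \eqref{mu} can be written as
\begin{align}
\cA S+G_zS-\mu S&=-[R,G]_y-\lambda G,\nonumber\\
\cA c+G_zc-a_Uc&=Ka_x-[G,a]_y,\label{ACU}\\
\cA\mu'+G_z\mu'&=K\mu_x+c\mu_U-[G,\mu]_y.\nonumber
\end{align}
For any $\varphi(x,U,z)$ we have $\partial_z^3(\cA\varphi+G_z\varphi)=(\cA-2G_z)\varphi_{zzz}$. So Lemma \ref{L1} with $\nu=2$ gives in turn $S_{zzz}=0$, $c_{zzz}=0$ and $\mu'_{zzz}=0$. The mirror argument treats $R,a,\mu$.

Now \eqref{c4} shows that $\lambda G$ is a quadratic in $y$ for every $z$. As the $G(\cdot,z)$ have no common root, $\lambda$ is a rational function of $y$ without poles on $\mathbb P^1$, so $\lambda_y=0$. Likewise $\lambda'_z=0$.
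\end{proof}

\begin{lemma}\label{L3}
If a nonzero function $\sigma(x,U)$ satisfies $\cC\sigma=-\mu'\sigma$ or $\cA\sigma=-\mu\sigma$, then the BT is of potential type, with $\sigma_i=\sigma\,\xi u_i$.
\end{lemma}

\begin{proof}
By \eqref{AC}, the functions $\bar\mu=\mu+\cA\ln\sigma$ and $\bar\mu'=\mu'+\cC\ln\sigma$ again satisfy \eqref{mu}. If one of them vanishes, so does the other, by Lemma \ref{L1} or its mirror image with $\nu=-1$. Then $[\cA,\sigma\xi]$ is a multiple of $\cA$, and $[\cC,\sigma\xi]$ is a multiple of $\cC$. Consequently $\sigma_2$ is annihilated by $\cA$ and $\partial_z$, $\sigma_3$ by $\cC$ and $\partial_y$, and $\sigma_4$ by $\cA$ and $\cC$. So each $\sigma_i$ is a function of $(u_i,U_i)$.
\end{proof}

\subsection{The tetrahedron property}

For the rest of this appendix the BT is not of potential type. Then $\lambda=\lambda'=0$, since otherwise \eqref{lam} would allow $\sigma=1/\lambda$ or $\sigma=1/\lambda'$ in Lemma \ref{L3}. Consider the following biquadratics in $(y,z)$:
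\[ \Delta=aK-cH,\qquad \Theta=aS+cR,\qquad N=a\mu'-c\mu. \]
Equations \eqref{c1} and \eqref{c2} give $L\Delta=-N$ and $L\Theta=aS_x+cR_x$. Eliminating $R_U$ and $S_U$ from \eqref{c3} and \eqref{c4} gives
\[ \Delta R_x=NR-a\,LG,\qquad \Delta S_x=NS+c\,LG. \]
Hence $\Delta\,L\Theta=N\Theta$, that is,
\begin{equation}\label{key}
L(\Delta\Theta)=0.
\end{equation}

Suppose first that $\Delta=0$. Then $N=0$, so $a/H=c/K$ and $\mu/H=\mu'/K$ depend only on $(x,U)$. Any nonzero solution of $\sigma_x+(a/H)\sigma_U=-(\mu/H)\sigma$ satisfies the hypothesis of Lemma \ref{L3}, a contradiction.

Suppose next that $\Delta\Theta\ne0$. By Lemma \ref{L2}, $L$ is a derivation, preserving bidegree, of the ring of forms in $(y,z)$ over the field of meromorphic functions of $(x,U)$. By \eqref{key}, each irreducible factor $f$ of $\Delta\Theta$ divides $Lf$. So $L\Delta=\kappa\Delta$ with $\kappa=\kappa(x,U)$, which means $a(\mu'+\kappa K)=c(\mu+\kappa H)$. Separating $y$ and $z$, we get
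\[ \mu=-\kappa H+\iota a,\qquad \mu'=-\kappa K+\iota c \]
with $\iota=\iota(x,U)$. Thus the form $\vartheta=-\kappa\,dx+\iota\,dU$ has $\vartheta(\cA)=\mu$ and $\vartheta(\cC)=\mu'$. By \eqref{AC} and \eqref{mu},
\[ 0=d\vartheta(\cA,\cC)=-(\iota_x+\kappa_U)\Delta. \]
So $\vartheta=-d\ln\sigma$ for some $\sigma(x,U)$, and Lemma \ref{L3} again gives a contradiction.

It follows that $\Theta=0$. The nonzero field $G\xi+R\,\cC+S\cA=(G+RK+SH)\partial_x+\Theta\partial_U$ is then a multiple of $\partial_x$, and it annihilates $U_4$. So $U_4$ depends only on $U_1,u_2,u_3$. This, together with the same statement at vertex 2, is the tetrahedron property.

Separating variables in $\Theta=0$, and then using \eqref{c1} and \eqref{c3}, we find a function $\eta(x,U)$ such that
\begin{equation}\label{eta}
R=a/\eta,\qquad S=-c/\eta,\qquad a_x=c_x=0,\qquad \mu'=c_U-\cC\ln\eta.
\end{equation}
Moreover, for functions $\chi(x,U)$,
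\begin{equation}\label{chi}
\cC\chi+2c_U\chi=0\quad\Longrightarrow\quad\chi=0,
\end{equation}
since otherwise Lemma \ref{L3} would apply to $\sigma=\eta\sqrt\chi$. These statements hold for every choice of the coordinates $U_i$.

\subsection{Affine linearity}

\begin{lemma}\label{L4}
Consider an analytic relation among $t_1,\dots,t_4$ with nonzero partial derivatives. Suppose that, for $i=1,2,3$, it makes $t_{i+1}$ a M\"obius function of $t_i$ when the other two variables are fixed. Then the relation is affine linear.
\end{lemma}

\begin{proof}
An analytic function that is rational in each variable separately is rational \cite{BM}. If it is M\"obius in each variable, then its numerator and denominator in lowest terms are affine linear. Applying this to $t_3$ at fixed $t_1$ shows that $t_2$ is M\"obius in $t_4$. Now apply it to $t_2$ as a function of $t_1,t_3,t_4$.
\end{proof}

Call the coordinate $U_j$ \emph{adapted} to an edge $ij$ if it is a M\"obius function of $u_j$ at fixed $u_i,U_i$. Since $\cC U_3=\xi U_3=0$, \eqref{eta} shows that the level surfaces of $U_3(x,U,z)$ are the solutions of
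\[ \eta\,dz=K\,dU-c\,dx. \]
This is a Riccati system for $z$. Its solution is a M\"obius function of the initial value, and the initial value is a function of $U_3$. So an adapted coordinate exists at each end of each edge.

\smallskip
\emph{One coordinate is adapted to both edges at a vertex.} Let $U$ be adapted to the edge $13$. On a curve with fixed $u_3,U_3$, the field $c(U,z)\partial_U$ is the image of $K\partial_x$ under a M\"obius map. So $c$ is a quadratic in $U$. By \eqref{eta}, equation \eqref{ACU} becomes
\[ \cC a+G_ya-c_Ua=-[G,c]_z. \]
Applying $\partial_U^3$ gives $\cC a_{UUU}=-(G_y+2c_U)a_{UUU}$. By the mirror image of Lemma \ref{L1}, $a$ is a quadratic in $U$ too.

In the same way, if $U'$ is adapted to the edge $12$, then both $a\partial_U$ and $c\partial_U$ have quadratic coefficients in the coordinate $U'$. The flow of $c\partial_U$ is thus M\"obius in both coordinates. It therefore preserves $\chi\,dU^2$, where $\chi$ is the Schwarzian derivative of $U'$ with respect to $U$. This means $c\chi_U+2c_U\chi=0$, and \eqref{chi} gives $\chi=0$. So $U$ is adapted to both edges. From now on we use such coordinates at all four vertices.

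\smallskip
\emph{The relations \eqref{B} are affine linear.} Let $\chi(x,U,z)$ now be the Schwarzian derivative of $U_3$ with respect to $U$. By the preceding argument at vertex 3, $\partial_zU_3$ is a quadratic in $U_3$ with coefficients depending on $x,z$. So changing $z$ composes the map $U\mapsto U_3$ with a M\"obius map, and $\chi_z=0$. Also, $U_3$ is constant along the flow of $K\partial_x+c\partial_U$, which is M\"obius in $U$. Hence $\cC\chi+2c_U\chi=0$, and $\chi=0$ by \eqref{chi}. Lemma \ref{L4} now applies to $u_1,U_1,U_3,u_3$. The other edges are treated in the same way.

\smallskip
\emph{The $U$-equation is affine linear.} Along $\partial_z$ the values $u_1,U_1,u_2,U_2$ are fixed, and consecutive members of the sequence $U_3,u_3,u_4,U_4$ are related by M\"obius maps. So $U_4$ is M\"obius in $U_3$ at fixed $U_1,U_2$. The same holds for every edge, and Lemma \ref{L4} applies. This proves Theorem \ref{T1}.\qed

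\begin{lemma}\label{L5}
If a BT is not of potential type and $B^{ij}$ is affine linear, then the biquadratic of $B^{ij}$ in $(u_i,u_j)$ is a nonzero constant multiple of $h^{ij}$.
\end{lemma}

\begin{proof}
Let $b^{xz}$ and $b^{zU}$ be the biquadratics of $B=B^{13}$ in the indicated variables. On $B=0$ we have $-c/K=B_x/B_U=b^{zU}/b^{xz}$. By \eqref{eta}, $b^{xz}/K=-b^{zU}/c$ does not depend on $x$. The same argument at vertex 3 shows that it does not depend on $z$.
\end{proof}

\section{Proofs of Proposition \ref{P1} and Theorem \ref{T2}}\label{app-B}

\subsection{Proof of Proposition \ref{P1}}

Here $R=-\varphi^{12}_x/\varphi^{12}_y$ depends only on $x,y$. By Lemma \ref{L2} at vertices 1 and 2, $R$ is a quadratic in $y$ and $1/R$ is a quadratic in $x$. So $R$ is rational, and in lowest terms $R=P_2(y)/P_1(x)$ with quadratics $P_1,P_2$.

From $\cA P_2(y)=0$ and $\cA R=\mu R$ we get $\cA P_1=-\mu P_1$, so Lemma \ref{L3} applies with $\sigma=P_1$. Then $\sigma_2=P_2$. The function $\sigma_3=P_1S$ depends only on $(u_1,u_3)$, and also only on $(u_3,U_3)$. Hence it depends on $u_3$ alone, and it is a quadratic by Lemma \ref{L2}. The edge $24$ gives the same conclusion for $\sigma_4$.\qed

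\subsection{Proof of Theorem \ref{T2}}

\emph{The variable $t$.} Suppose that \eqref{hU} generates a consistent triplet. Opposite edges carry the same function, so the ratios given by Proposition \ref{P1} satisfy $P_4(y)/P_3(x)=P_2(y)/P_1(x)$ and $P_4(z)/P_2(x)=P_3(z)/P_1(x)$ identically. Hence
\[ (P_1,P_2,P_3,P_4)=(P,\ \epsilon_1P,\ \epsilon_2P,\ \epsilon_1\epsilon_2P) \]
with constants $\epsilon_1,\epsilon_2$, and $\epsilon_1^n\epsilon_2^mP(u)\partial_u$ is a point symmetry of the lattice equation.

The point symmetries of the ABS equations are known \cite{RH,TTX}. With $\varepsilon=(-1)^{n+m}$, their characteristics are spanned by
\begin{center}
\begin{tabular}{llll}
H1: $1,\varepsilon,\varepsilon u$; & H2: $\varepsilon$; & H3($\delta\ne0$): $\varepsilon u$; & H3(0): $u,\varepsilon u$;\\
A1($\delta\ne0$): $\varepsilon$; & A1(0): $\varepsilon,u,\varepsilon u^2$; & A2: $\varepsilon u$; &\\
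Q1($\delta\ne0$): $1$; & Q1(0): $1,u,u^2$; & Q3(0): $u$. &
\end{tabular}
\end{center}
The other equations have none. So our characteristic is $P(u)$ or $\varepsilon P(u)$. We normalize it by translations for H1, by M\"obius maps for Q1(0), and by scalings and $u\to1/u$ for A1(0). Up to a factor it becomes one of
\[ 1,\qquad u,\qquad \varepsilon,\qquad \varepsilon u,\qquad \varepsilon(1-u^2), \]
the last only for A1(0). The corresponding invariants of an edge are $\t u-u$, $\t u/u$, $u+\t u$, $u\t u$ and the variable of No.\,8. This gives the second and third columns of Table 1. By Proposition \ref{P1}, $h_1$ is a function of $t=t(u,\t u)$ and $h_2$ is a function of $\tau=t(u,\h u)$.

Put $\h t=t(\h u,\th u)$ and $\t\tau=t(\t u,\th u)$. Condition (i) becomes
\begin{equation}\label{abel}
\ln h_1(t)+\ln h_1(\h t)=\ln h_2(\tau)+\ln h_2(\t\tau)
\end{equation}
on the surface of orbits of the symmetry. We use Bol's bound \cite{PP}: for four pairwise independent functions $t_i$ on a surface, the relations $\sum f_i(t_i)\,dt_i=0$ form a vector space of dimension at most three.

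\smallskip
\emph{Nos.\,1--9.} Put $\Sigma=t+\h t$ and $\Pi=t\h t$. The two expressions in the last column of Table 1 keep their values when $(t,\h t,p)$ is replaced by $(\tau,\t\tau,q)$. For the first this is an identity, and for the second it is the equation $Q=0$. In particular $\tau$ is algebraic over $t,\h t$, and $t$ is algebraic over $\tau,\t\tau$. Variables on adjacent edges are independent, so all four are pairwise independent.

Write $\ln h=\alpha f_1+\beta f_2+\gamma f_3$. Each $f_i(t)+f_i(\h t)$ is a function of the two invariants $I,J$ of the last column alone. For $i=1,2,3$ these functions are
\begin{center}
\begin{tabular}{ll}
No.1: $I,\ I^2-2J,\ I^3-3IJ$; & No.2: $\ln I,\ 2J,\ 2J^2-4I$;\\
No.3: $\ln J,\ I,\ I^2-2J$; & No.4: $\ln I,\ \ln(I+\delta J),\ 2J$;\\
No.5: $\ln I,\ J,\ J/I$; & No.6: $\ln(J+\delta I),\ \ln(J-\delta I),\ I$;\\
No.7: $\ln J,\ I/J,\ I$; & No.8: $\ln I,\ \ln J,\ 2(I-1)/J$;\\
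No.9: $\ln I,\ \ln J,\ \ln(I+J-1)$. &
\end{tabular}
\end{center}
So each row supplies three solutions of \eqref{abel} with linearly independent differentials. By Bol's bound, they span all solutions up to additive constants on the four edges. These constants themselves satisfy \eqref{abel}, so they can be removed by rescaling the $U_i$.

\smallskip
\emph{Nos.\,10--15.} Let $j(t)=-t$ if $t=\t u-u$, and $j(t)=1/t$ if $t=\t u/u$. Substitution in $Q$ shows that $t,j(\h t),\tau,j(\t\tau)$ satisfy the two relations of the row named in the last column. By the previous case, up to constants, $\ln h_1$ equals $f(t)$ on the lower edge and $f(j(\h t))$ on the upper edge, where $f=\alpha f_1+\beta f_2+\gamma f_3$ is taken from that row. The same holds for $h_2$, with $q$ in place of $p$.

Since $df$ is rational, opposite edges carry the same function, up to constant factors, exactly when $j^*df=df$. This condition reads
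\begin{center}
\begin{tabular}{lll}
No.1: $\alpha=\gamma=0$; & No.5: $\alpha=0,\ \beta=\gamma$; & No.6: $\alpha=\beta,\ \gamma=0$;\\
No.7: $\beta=\gamma=0$; & No.8: $\beta=-2\alpha,\ \gamma=0$; & No.9: $\beta=\gamma=-\alpha$.
\end{tabular}
\end{center}
After renaming the remaining constant we obtain Nos.\,10--15.

\smallskip
\emph{Converse.} Every $h$ in Table 1 satisfies \eqref{abel} for suitable branches, which is (i). The point symmetry, acting trivially on the $U_i$, is tangent to $M$. So the four $U_i$ are first integrals of a nonzero vector field on a four-dimensional manifold, which gives (ii).\qed

\section{Proof of Theorem \ref{T3}}\label{app-C}

\begin{lemma}\label{L6}
If $r(y)\partial_y+s(z)\partial_z$, with quadratics $r,s$, is tangent to an irreducible curve of bidegree $(2,2)$, then $r=s=0$.
\end{lemma}

\begin{proof}
The flow lifts to the normalization of the curve, where it fixes the ramification points of the two double covers $y$ and $z$. There are at least three such points. Otherwise the curve would be rational and the two covering involutions would have the same fixed points. They would then coincide, making $z$ a M\"obius function of $y$. A holomorphic vector field with three zeros on a compact Riemann surface vanishes, so $r=s=0$.
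\end{proof}

Suppose that the BT is of potential type. We use \eqref{AC}, \eqref{comp} and Lemmas \ref{L1} and \ref{L2}, which hold for every BT. Put $\sigma=\sigma_1$, $r=\sigma R=\sigma_2$ and $s=\sigma S=\sigma_3$. Then $\cA r=\cC s=0$, so \eqref{c3} gives $\cA\sigma=-\mu\sigma$ and $\cC\sigma=-\mu'\sigma$. With $\Phi=[r,G]_y+[s,G]_z+\sigma\lambda G$, equations \eqref{c3} and \eqref{c4} become
\begin{align*}
Hr_x+ar_U&=0, & Ks_x+cs_U&=0,\\
Hs_x+as_U&=-\Phi, & Kr_x+cr_U&=-\Phi-\sigma(\lambda'-\lambda)G.
\end{align*}
Eliminating $r_x$ and $s_x$, and writing $\Delta=aK-cH$ as before, we get
\begin{equation}\label{sU}
\Delta s_U=-K\Phi,\qquad \Delta\,(Hs_U+Kr_U)=\sigma(\lambda'-\lambda)GHK.
\end{equation}
Lemma \ref{L6}, applied at fixed $(x,U)$, gives $\Phi\ne0$. So $\Delta\ne0$ and $s_U\ne0$.

We claim that there is a nonzero $\kappa(x,U)$ with
\begin{equation}\label{ds}
s_x=\kappa c,\qquad s_U=-\kappa K.
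\end{equation}
As $Ks_x+cs_U=0$, it is enough to show that $s_U/K$ does not depend on $z$. If $\lambda=\lambda'$, this follows from $s_U/K=-r_U/H$. If $\lambda\ne\lambda'$, then the irreducible $G$ divides one of the two biquadratic factors on the left of the second equation in \eqref{sU}. So $\Delta$ is proportional to $G$ or to $HK$, with a factor depending on $(x,U)$.

In the first case $c$ and $K$ have no common root, so $K$ divides $s_U$, as claimed. In the second case $c/K$ depends only on $(x,U)$, and there is a function $V(x,U)$ with $\cC V=0$ and $V_U\neq0$. Then $\cA V=V_U\Delta/K$ is nonzero and does not depend on $z$, while \eqref{AC} gives $\cC(\cA V)=-G_y\,\cA V$. This contradicts the mirror image of Lemma \ref{L1}. So \eqref{ds} holds.

Multiply the second equations of \eqref{c1} and \eqref{c2} by $\sigma\kappa$ and $-\sigma\kappa$ respectively. Using \eqref{ds} and $\sigma\mu'=-K\sigma_x-c\sigma_U$, we obtain
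\[ (\sigma s_x)_x+[s,s_x]_z=fs_x,\qquad (\sigma s_x)_U+[s,s_U]_z=fs_U,\qquad
f=\frac{(\sigma\kappa)_x}{\kappa}-\sigma\lambda'. \]
Cross-differentiation gives
\[ 2[s_x,s_U]_z=f_xs_U-f_Us_x. \]
Here $f$ depends only on $(x,U)$. So at each $(x,U)$ the quadratics $c$ and $K$ span a proper subalgebra of $\slt$, and they have a common root. This root is a branch $z_0(x)$ of the curve $K=0$, so $c(x,U,z_0(x))=0$ identically.

By \eqref{ds}, $(\kappa c)_U=-(\kappa K)_x$. Setting $z=z_0(x)$ gives $K_x(x,z_0(x))=0$. Then the irreducible biquadratic $K$ divides $K_x$, which is impossible. Hence there is no BT of potential type. The last assertion of Theorem \ref{T3} follows from Theorem \ref{T1} and Sec.\ref{sec-2-2}.\qed

\begin{thebibliography}{99}
\small
\bibitem{ABS03} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513--543.
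\bibitem{ABS09} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, Funct. Anal. Appl. 43 (2009) 3--17; arXiv:0705.1663.
\bibitem{A08} J. Atkinson, B\"acklund transformations for integrable lattice equations, J. Phys. A 41 (2008) 135202.
\bibitem{A13} J. Atkinson, Idempotent biquadratics, Yang-Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613.
\bibitem{AN} J. Atkinson, M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, Int. Math. Res. Not. (2014) 4215--4240; arXiv:1204.0638.
\bibitem{BM} S. Bochner, W.T. Martin, Several Complex Variables, Princeton University Press, 1948.
\bibitem{Boll} R. Boll, Classification of 3D consistent quad-equations, J. Nonlinear Math. Phys. 18 (2011) 337--365; Corrigendum, ibid. 19 (2012).
\bibitem{Hie} J. Hietarinta, Search for CAC-integrable homogeneous quadratic triplets of quad equations and their classification by BT and Lax, arXiv:1806.08511.
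\bibitem{KN12} P. Kassotakis, M. Nieszporski, On non-multiaffine consistent-around-the-cube lattice equations, Phys. Lett. A 376 (2012) 3135--3140.
\bibitem{KN18} P. Kassotakis, M. Nieszporski, Difference systems in bond and face variables and non-potential versions of discrete integrable systems, J. Phys. A 51 (2018) 385203; arXiv:1710.11111.
\bibitem{Kol} M.P. Kolesnikov, Multi-quadratic equations associated with KdV-type equations, arXiv:2611.14361.
\bibitem{PTV} V.G. Papageorgiou, A.G. Tongas, A.P. Veselov, Yang-Baxter maps and symmetries of integrable equations on quad-graphs, J. Math. Phys. 47 (2006) 083502.
\bibitem{PP} J.V. Pereira, L. Pirio, An Invitation to Web Geometry, Springer, 2015.
\bibitem{RH} O.G. Rasin, P.E. Hydon, Symmetries of integrable difference equations on the quad-graph, Stud. Appl. Math. 119 (2007) 253--269.
\bibitem{TTX} A. Tongas, D. Tsoubelis, P. Xenitidis, Affine linear and $D_4$ symmetric lattice equations: symmetry analysis and reductions, J. Phys. A 40 (2007) 13353; arXiv:0707.3730.
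\bibitem{WE} H.D. Wahlquist, F.B. Estabrook, Prolongation structures of nonlinear evolution equations, J. Math. Phys. 16 (1975) 1--7.
\bibitem{ZZ} D.D. Zhang, D.J. Zhang, On decomposition of the ABS lattice equations and related B\"acklund transformations, arXiv:1705.00843.
\bibitem{ZZ19} D.D. Zhang, D.J. Zhang, Addition formulae, B\"acklund transformations, periodic solutions and quadrilateral equations, arXiv:1801.01321.
\bibitem{ZZK} D.D. Zhang, D.J. Zhang, P.H. van der Kamp, From auto-B\"acklund transformations to auto-B\"acklund transformations, and torqued ABS equations, arXiv:2102.11668.
\end{thebibliography}

\end{document}
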